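\documentclass[11pt]{llncs}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}
\pagestyle{plain}

\title{Network Bargaining: Small Blocking Sets from K\H{o}nig's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  A blocking set of a graph is a set of edges whose removal leaves a
  fractional vertex cover of weight at most the matching number of the
  original graph. K\"onemann, Larson and Steiner used iterative LP
  rounding to approximate the smallest blocking set within a factor of
  $8\omega+2$ in $\omega$-sparse graphs. We give a short proof of their
  theorem that also improves the factor to $4\omega$. The algorithm
  computes one half-integral cover, sorts its half-valued vertices by
  degree, and sets the first few to zero. Its analysis uses only
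  K\H{o}nig's theorem and counting.
\end{abstract}

\section{Introduction}

Nash's bargaining problem~\cite{Na50} asks how two players should share
a unit of value. Kleinberg and Tardos~\cite{KT08} placed the problem on a
finite simple graph $G=(V,E)$. The vertices are players, every edge
offers a deal worth one unit, and no player may close more than one deal.
Together the players can therefore earn $\nu=\nu(G)$, the size of a
maximum matching.

For a vector $x\in\IR^V_+$ of payoffs, let $x(V)=\sum_{v\in V}x_v$ be its
{\em weight}, and say that $x$ {\em covers} the edge $uv$ if
$x_u+x_v\geq 1$. The ends of an uncovered edge would both gain by dealing
with each other. A vector that covers all edges is a {\em fractional
cover}. Summing over the edges of a maximum matching shows that every
fractional cover has weight at least $\nu$. Those of weight exactly $\nu$
are the {\em stable} allocations. In the language of cooperative games,
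they form the {\em core} of the matching game on $G$ (see
\cite{BH+10,BB+23}).

\subsection{Approximating unstable instances}

Already the triangle has no stable allocation, and so one looks for
payoffs that leave few edges uncovered. A set $B\subseteq E$ is a {\em
blocking set} if some $y\in\IR^V_+$ with $y(V)\leq\nu$ covers all edges
of $E\setminus B$. We write $\opt$ for the smallest size of a blocking
set. Bir\'o et al.~\cite{BKP12} proved that computing $\opt$ is NP-hard.

For $\omega\geq 1$, call $G$ {\em $\omega$-sparse} if every $S\subseteq V$
induces at most $\omega|S|$ edges. The main theorem of K\"onemann, Larson
and Steiner~\cite{KLS15} states that in such graphs a blocking set of size
at most $(8\omega+2)\,\opt$ can be found in polynomial time. We prove it
in the following stronger form.

\begin{theorem}\label{thm:main}
  There is a polynomial-time algorithm that finds a blocking set of size
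  at most $4\omega\cdot\opt$ in any $\omega$-sparse graph.
\end{theorem}

The idea is to start from a minimum fractional cover with values in
$\{0,\frac12,1\}$. If its weight is $\nu+d/2$, then every blocking set has
at least $d/2$ edges. On the other hand, the cover has at least $d$
vertices of value $\frac12$, and sparsity lets us set $d$ of them to zero
while uncovering at most $2\omega d$ edges. Section~\ref{sec:main}
contains the complete proof.

The proof in \cite{KLS15} passes to a more general problem with two
classes of edges, classifies the extreme points of its LP relaxation, and
rounds iteratively. Extreme points at which the iteration stalls are
handled by a separate argument using the dual LP. None of these steps is
needed here. That proof also works when $\nu$ is replaced by another
budget. This is not part of the theorem, but we recover it in
Section~\ref{sec:budget}, with factor $4\omega+1$.

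The closest earlier argument is due to Bock et al.~\cite{BC+15}, who give
an $O(\omega)$-approximation for the related problem of deleting the
fewest edges so that the remaining graph has a non-empty core. The step of
zeroing a half-valued vertex with few half-valued neighbours is theirs,
and so is the idea of charging it to the gap between the fractional cover
number and $\nu$. Their method can also be used to find blocking sets. It
proceeds in rounds, however, and must preserve the matching number in each
of them, so it relies on the structure theory of maximum matchings in
non-bipartite graphs to find a suitable vertex. We observe that for
blocking sets {\em any} half-valued vertices may be used, and that a
simple injection shows there are enough of them. They can then be chosen
all at once, with no structure theory.

The remaining ingredients are classical. Obtaining a half-integral cover
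from a doubled graph goes back to Nemhauser and Trotter~\cite{NT75}, and
the doubled graph also appears in \cite{BKP12,KLS15}. The injection is
familiar from crown reductions for vertex cover (e.g., see \cite{CC08}).
We prove what we need of both.

\section{Small blocking sets in one rounding step}\label{sec:main}

We use two textbook results. The first is K\H{o}nig's theorem: a bipartite
graph has a matching and a vertex cover of equal size, and both can be
found in polynomial time \cite[Chapter~16]{Sc03}. The second is that
$\nu(G)$ can be computed in polynomial time~\cite{Ed65}.

\subsection{A half-integral cover}

\begin{lemma}\label{lem:cover}
  For any graph $G$, one can find in polynomial time a fractional cover
  $x\in\{0,\frac12,1\}^V$ such that
  \begin{enumerate}[(a)]
  \item $x(V)\leq y(V)+|B|$ whenever $B\subseteq E$ and $y\in\IR^V_+$
    covers all edges of $E\setminus B$, and
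  \item at most $\nu$ vertices $v$ have $x_v=1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $H$ be the bipartite graph with two copies $v',v''$ of each vertex
  $v\in V$ and two copies $u'v''$, $v'u''$ of each edge $uv\in E$. Find a
  matching $M$ and a vertex cover $C$ of $H$ with $|M|=|C|$, and put
  $$ x_v=\tfrac12\,\bigl|C\cap\{v',v''\}\bigr|. $$
  Since $C$ meets both copies of every edge, $x$ is a fractional cover.
  Moreover, $2x(V)=|C|=|M|$.

  For (a), at least $|M|-2|B|$ edges $u'v''$ of $M$ have $uv\notin B$, and
  hence $y_u+y_v\geq 1$. Add these inequalities. Each $y_v$ occurs at most
  twice, so $2x(V)-2|B|\leq 2y(V)$.

  For (b), note that $|M|=|C|$ forces $M$ to match every vertex of $C$ to
  a vertex outside $C$. If $x_u=1$, then $u'$ is therefore matched to some
  $v''\notin C$. This $v$ is a neighbour of $u$ with $x_v<1$, and
  different vertices $u$ yield different vertices $v$. The edges $uv$ thus
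  form a matching in $G$, with one edge for each vertex of value $1$. \qed
\end{proof}

From now on we fix such an $x$, and we write $V_1$ and $V_{1/2}$ for the
sets of vertices of value $1$ and $\frac12$, respectively.

\subsection{Rounding the cover down}

The algorithm computes $x$ and the non-negative integer
$d=2(x(V)-\nu)$. It lets $D$ consist of $d$ vertices of $V_{1/2}$ whose
degrees in the induced graph $G[V_{1/2}]$ are smallest. It returns the set
$\hat B$ of edges of $G[V_{1/2}]$ that have an end in $D$.

\medskip\noindent{\em Proof of Theorem~\ref{thm:main}.}
The set $D$ exists, because Lemma~\ref{lem:cover}(b) gives
$$ d=|V_{1/2}|+2(|V_1|-\nu)\leq |V_{1/2}|. $$

Obtain $\hat x$ from $x$ by setting the values on $D$ to zero. Then
$\hat x(V)=x(V)-d/2=\nu$. An edge not covered by $\hat x$ has an end in
$D$. Its other end has $x$-value at least $\frac12$, as $x$ covers the
edge, and is not in $V_1$, as $\hat x$ does not. Hence the edge lies in
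$\hat B$, and $\hat B$ is a blocking set.

By sparsity, the degrees in $G[V_{1/2}]$ sum to at most
$2\omega|V_{1/2}|$, so the $d$ smallest sum to at most $2\omega d$.
Lemma~\ref{lem:cover}(a), applied to a smallest blocking set, gives
$x(V)\leq\nu+\opt$, that is, $d\leq 2\,\opt$. Therefore
$$ |\hat B|\;\leq\;2\omega d\;\leq\;4\omega\cdot\opt. $$
This proves Theorem~\ref{thm:main}, and with it the theorem of
\cite{KLS15}. \qed

\section{From the matching number to arbitrary budgets}\label{sec:budget}

This section is an extension and is not needed for
Theorem~\ref{thm:main}. Given a rational budget $k\geq 0$, call $B$ a
{\em $k$-blocking set} if some $y\in\IR^V_+$ with $y(V)\leq k$ covers all
edges of $E\setminus B$. Let $b$ be the smallest size of such a set.

Lemma~\ref{lem:cover}(a) with $B=\emptyset$ says that $x$ is a minimum
fractional cover. Applying this to the graph $(V,E\setminus B)$ shows that
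the vector $y$ above can always be taken in $\{0,\frac12,1\}^V$. We may
therefore round $k$ down and assume that $2k$ is an integer.

If $k\geq x(V)$, the empty set is $k$-blocking. If $|V_1|\leq k<x(V)$, the
proof of Theorem~\ref{thm:main} applies word for word with $k$ in place of
$\nu$, and gives a $k$-blocking set of size at most $4\omega b$. The case
left is $k<|V_1|$, where vertices of value $1$ must be given up as well.

In this case put $r=\lceil |V_1|-k\rceil$, so that $1\leq r\leq|V_1|$. For
$S\subseteq V_1$, let $c(S)$ be the number of edges between $S$ and
$V\setminus V_1$. Let $R$ consist of $r$ vertices of $V_1$ that have the
fewest neighbours outside $V_1$.

\begin{lemma}\label{lem:exchange}
  If $G$ is $\omega$-sparse, then $c(R)\leq b+3\omega r$.
\end{lemma}
\begin{proof}
  Take $y\in\{0,\frac12,1\}^V$ of weight at most $k$ that leaves at most
  $b$ edges uncovered, and set
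  $$ S=\{v\in V_1 : y_v<1\}, \qquad T=\{v\in V\setminus V_1 : y_v>0\}. $$
  Then $k\geq y(V)\geq |V_1|-|S|+|T|/2$. As $k<|V_1|$, this implies both
  $|S|\geq r$ and $|T|\leq 2|S|$. An edge between $S$ and $V\setminus V_1$
  either lies in $G[S\cup T]$ or is not covered by $y$. Hence
  $c(S)\leq b+3\omega|S|$, and by the choice of $R$,
  $$ c(R)\leq\frac{r}{|S|}\,c(S)\leq b+3\omega r. $$
  \qed
\end{proof}

\begin{theorem}\label{thm:budget}
  Given an $\omega$-sparse graph and a budget $k\geq 0$, a $k$-blocking
  set of size at most $(4\omega+1)\,b$ can be found in polynomial time.
\end{theorem}
\begin{proof}
  We may assume that $k<|V_1|$. Give value $1$ to the vertices of
  $V_1\setminus R$ and value $0$ to all others. The weight is
  $|V_1|-r\leq k$, so the uncovered edges form a $k$-blocking set
  $\hat B$. Each of them lies in $G[V\setminus V_1]$, lies in $G[R]$, or
  is counted by $c(R)$. Edges of the first kind have both ends in
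  $V_{1/2}$, because $x$ covers them. With $h=|V_{1/2}|$, sparsity and
  Lemma~\ref{lem:exchange} give
  $$ |\hat B|\leq\omega h+\omega r+c(R)\leq b+4\omega\,(h/4+r). $$

  It remains to show that $b-r\geq h/4$. By Lemma~\ref{lem:cover}(a),
  $$ b\geq x(V)-k=h/2+|V_1|-k\geq (h-1)/2+r. $$
  This suffices if $h\geq 2$, and also if $h=0$, since $b-r$ is an
  integer. The case $h=1$ does not occur: a sole half-valued vertex would
  have all its neighbours in $V_1$ and could be set to zero, contrary to
  the minimality of $x$. \qed
\end{proof}

\section{Discussion}

The algorithm of Section~\ref{sec:main} needs two maximum matching
computations and one sort, and it does not need to know $\omega$. It
produces the allocation $\hat x$ along with the blocking set, which is the
input required by the balancing procedure in \cite{KLS15}.

As in \cite{KLS15}, the guarantee also holds against the LP relaxation.
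Suppose that $y\in\IR^V_+$ and $z\in\IR^E_+$ satisfy $y(V)\leq\nu$ and
$y_u+y_v+z_{uv}\geq 1$ for all $uv\in E$. Summing these constraints over
the matching $M$ from the proof of Lemma~\ref{lem:cover} gives
$d\leq 2\sum_e z_e$, and hence $|\hat B|\leq 4\omega\sum_e z_e$.

The factor $4\omega$ is tight for our algorithm if ties are broken
arbitrarily. For an integer $\omega$, take two disjoint copies of
$K_{2\omega+1}$ and an isolated edge. This graph is $\omega$-sparse and has
$\nu=2\omega+1$, and the isolated edge alone is a blocking set. The
algorithm may choose $x=\frac12$ on the cliques and the values $1,0$ on the
ends of that edge. Then $d=2$, and taking one vertex from each clique gives
$|\hat B|=4\omega$. It would be interesting to know whether a different
algorithm can achieve a factor that is sublinear in $\omega$.

\end{document}
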